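\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\h}{\mathscr{H}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}

\title[Strong compactness via a local curvature estimate]{Strong compactness for closed minimal surfaces via a local curvature estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textsl{Mathematics Subject Classification:} Primary 53A10; Secondary 53C42, 49Q05.}

\begin{abstract}
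We give a short proof of a theorem of Ambrozio, Buzano, Carlotto and Sharp: in a closed three-manifold of positive scalar curvature, embedded minimal surfaces of Morse index at most $j\leq 4$ and Euler characteristic less than $2-2j$ subconverge smoothly with multiplicity one, and $4-2j$ suffices if there are no minimal projective planes. The proof rests on one local estimate for the total curvature, obtained by blowing up the smallest ball that carries all of the index. It needs no bubble tree, no description of the necks, no a priori area bound and no classification of minimal surfaces by their index.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed Riemannian three-manifold $(N^3,g)$, and denote by $\M$ the class of its closed, connected, smoothly embedded minimal surfaces. These are allowed to be one-sided or non-orientable. For a minimal surface $S$ we write $\h(S)$ for the area, $\ind(S)$ for the Morse index with respect to compactly supported variations, and
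\[
\A(S):=\int_S|A|^2\,d\h
\]
for the total curvature.

Sharp \cite{Sha17} showed that a sequence in $\M$ with bounded area and index subconverges away from finitely many points, possibly with multiplicity. When the scalar curvature is positive, the area bound follows from the index bound by a theorem of Chodosh, Ketover and M\'aximo \cite{CKM17}. Buzano and Sharp \cite{BS18} identified the total curvature lost in the limit with that of finitely many complete minimal surfaces in $\R^3$. Ambrozio, Buzano, Carlotto and Sharp combined these results with the index estimate of Chodosh and M\'aximo \cite{CM23}, the classification of surfaces of index one \cite{LR89} and the non-existence of embedded ones of index two or three \cite{CM16,CM23}. They obtained the following criterion \cite[Theorem 1]{ABCS}.

\begin{thm}\label{thm:conv}
Suppose that $(N^3,g)$ has positive scalar curvature. Let $0\leq j\leq 4$ be an integer and let $\{M_k\}\subset\M$ satisfy $\ind(M_k)\leq j$. Assume one of the following:
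\begin{enumerate}
\item $\chi(M_k)<2-2j$ for every $k$;
\item $\chi(M_k)<4-2j$ for every $k$, and there is no embedded minimal $\RP$ in $N$ (as is the case when $N$ is simply connected).
\end{enumerate}
Then a subsequence converges smoothly, with multiplicity one, to some $M\in\M$ with $\ind(M)\leq j$.
\end{thm}

The purpose of this note is to prove Theorem \ref{thm:conv} without quoting any of the results above. We deduce it from a local estimate, which involves no assumption on the ambient curvature or on the area.

\begin{thm}\label{thm:local}
For every $\eps>0$ there is $\theta=\theta(N,g,\eps)\in(0,1)$ with the following property. If $M\in\M$, $p\in N$, $0<r\leq\theta$ and $i:=\ind(M\cap B_r(p))\leq 4$, then
\[
\A(M\cap B_{\theta r}(p))\leq 8\pi i+\eps\,\h(M).
\]
\end{thm}

The main work in \cite{CKM17} and \cite{BS18} is to describe the surfaces at the scales that lie between their blow-up limits. We avoid this by our choice of scale: we blow up the \textsl{smallest ball in which the index is still $i$}. Outside that ball the surface is stable, so a logarithmic cutoff shows that the whole intermediate region carries little curvature. In any ball of half the radius the index is less than $i$, so induction applies there. Since the error term in Theorem \ref{thm:local} is a small multiple of the area, the same estimate also yields the area bound.

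Apart from monotonicity, elliptic estimates and the Riemann--Roch theorem, we only quote classical facts, each stated where it is used. They are Schoen's curvature estimate, Allard's theorem, the removal of isolated singularities, and the basic theory of finite total curvature surfaces in $\R^3$, including Schoen's characterization of the catenoid.

Several ideas come from earlier work. Concentration of the index at finitely many points is used in \cite{Sha17,CKM17}, and induction on the index in \cite{CKM17}, where the blow-up is taken at the scale of the curvature. Selecting balls by their index is close in spirit to Song's use of the stability radius \cite{Son23}. Lemma \ref{lem:gap} is an integrated form of the observation of Colding and Minicozzi \cite[Section 2]{CoMi04} that nearby disjoint sheets are almost stable. The inequality \eqref{eq:CM} is due to Chodosh and M\'aximo \cite{CM23}. Our short proof of it is the method of Ros \cite{Ros06}, carried out on the compactified surface as in Karpukhin \cite{Kar19}. Finally, Caniato \cite{Can26} has recently bounded the area linearly by the index in positive scalar curvature, by a different method. His bound concerns orientable two-sided surfaces, so it does not cover all the cases needed here.

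\section{Some ancillary results}\label{sec:ancill}

Let $S$ be a minimal surface with local unit normal $\nu$ and Gauss curvature $K$. Set
\[
V:=|A|^2+\Ric(\nu,\nu),\qquad L:=\Delta+V,\qquad Q_S(\phi):=\int_S|\nabla\phi|^2-V\phi^2 .
\]
The form $Q_S$ is defined on functions in any case. It is the second variation of area when $S$ is two-sided, for instance when $S$ is properly embedded in a ball or in $\R^3$. With $R_g$ the scalar curvature, the Gauss equation reads
\begin{equation}\label{eq:gauss}
K=\Sec(TS)-\tfrac12|A|^2,\qquad\text{or}\qquad V=\tfrac12\big(R_g+|A|^2\big)-K.
\end{equation}
Let $\tilde S$ be the double cover of $S$ formed by the pairs $(x,\nu)$. If $u>0$ is smooth on $\tilde S$ and $\phi$ is Lipschitz with compact support in $S$, integration by parts gives
\begin{equation}\label{eq:ground}
2Q_S(\phi)=\int_{\tilde S}u^2|\nabla(\phi/u)|^2-\phi^2\,\frac{Lu}{u}.
\end{equation}
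We will often use that the index of $S$ is at least the sum of the indices of disjoint open subsets of $S$.

By the monotonicity formula, there is $C=C(N,g)$ such that
\begin{equation}\label{eq:mono}
\h(M\cap B_t(p))\leq Ct^2\,\h(M)\qquad\text{for all } M\in\M,\ p\in N,\ t>0.
\end{equation}
Moreover $\h(M\cap B_t(p))\geq t^2/C$ if $p\in M$ and $t\leq1$. In particular $\h(M)\geq 1/C$. For $R\geq2$, the \textsl{logarithmic cutoff} $\psi$ equals $0$ on $B_t(p)$, equals $1$ outside $B_{Rt}(p)$, and is affine in $\log\operatorname{dist}(p,\cdot)$ in between. Summing \eqref{eq:mono} over dyadic annuli, we get
\begin{equation}\label{eq:log}
\int_M|\nabla\psi|^2\leq\frac{C\,\h(M)}{\log R}.
\end{equation}

Next we set up the concentration set. Given $\{M_k\}\subset\M$, we always write $a_k:=\h(M_k)$. Let $\Sigma_k$ be either $M_k$ itself, in $U=N$, or a \textsl{blow-up} of $M_k$ in $U=\R^3$. The latter means that $M_k$ is read in normal coordinates at a point $q_k$ and dilated by $1/s_k$, where $s_k\to0$. The rescaled metrics then converge smoothly to the Euclidean one on compact sets. The index, the total curvature and the bounds \eqref{eq:mono} and \eqref{eq:log}, with $a_k$ on their right-hand sides, are unaffected by the dilation.

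Suppose that $\ind(\Sigma_k\cap O)\leq j$ for each open $O\Subset U$ and all large $k$. Pass to a subsequence for which this index is eventually constant whenever $O$ belongs to a fixed countable base. Let $\iota(y)$ be the least of these constants among the basic sets containing $y$. In every sufficiently small ball about $y$, the index of $\Sigma_k$ then equals $\iota(y)$ for large $k$. Hence
\[
\sum_{y\in U}\iota(y)\leq j,\qquad\text{and}\qquad \Y:=\{y\in U:\ \iota(y)>0\}\ \text{ is finite}.
\]
Two-sided stable minimal surfaces satisfy an interior bound on $|A|$ that depends only on the ambient geometry and the distance to the boundary \cite{Sch83a}. Therefore the second fundamental forms of the $\Sigma_k$ are uniformly bounded on compact subsets of $U\setminus\Y$.

Suppose in addition that $a_k$ is bounded, and that the total curvature of $\Sigma_k$ is bounded in a neighbourhood of $\Y$. Then a subsequence converges in $U\setminus\Y$, smoothly and with finite multiplicity, to a properly embedded minimal surface. A minimal surface that is properly embedded in a punctured ball, with finite area and total curvature, extends across the puncture as a smooth embedded surface \cite{CS85,Whi87}. So the limit extends to a properly embedded minimal surface in $U$, which we call the \textsl{limit surface}. The multiplicity is constant on each of its components. By \eqref{eq:mono}, the convergence also holds in $U$ in the sense of varifolds.

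The first lemma replaces the limit surface when no area bound is available. Its point is that the lower bound does not grow with the area.

\begin{lem}\label{lem:gap}
In the setting above, and with no assumption on $a_k$, let $\phi$ be a Lipschitz function with compact support in $U\setminus\Y$. Then $\liminf_{k\to\infty}Q_{\Sigma_k}(\phi)>-\infty$.
\end{lem}

\begin{proof}
We write $\Sigma=\Sigma_k$ and work in a fixed compact neighbourhood of $\operatorname{supp}\phi$ in $U\setminus\Y$. All constants are independent of $k$. For $z=(x,\nu)\in\tilde\Sigma$, let $h(z)\in(0,\infty]$ be the first time $t>0$ at which $\exp_x(t\nu)\in\Sigma$.

By the curvature bound and elliptic regularity, small intrinsic discs of a fixed radius in $\Sigma$ are nearly flat, with uniform bounds on all derivatives. As $\Sigma$ is embedded, two such discs that pass close to each other are almost parallel. Thus there are $\sigma,\tau>0$ such that the sheets of $\Sigma$ meeting $\{\exp_x(t\nu):0<t<\tau\}$ contain disjoint normal graphs of positive functions over the intrinsic disc $D_\sigma(z)$. If $h(z)<\tau$, then near $z$ the function $h$ is the height of the lowest graph. This height is a positive solution of the minimal graph equation over $\Sigma$, whose linearization at zero is $L$. The Harnack and Schauder estimates give
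\[
|\nabla h|+|\nabla^2h|\leq Ch,\qquad\text{hence}\qquad |Lh|\leq Ch^2,\qquad\text{on }\{h<\tau\}.
\]
Let $u:=f(h)$, where $f$ is smooth and concave, $f(t)=t$ for $t\leq\tau/4$, and $f$ is constant for $t\geq\tau/2$. Then $u$ is smooth, $0<u\leq h$, and
\[
|\nabla u|\leq Cu,\qquad Lu\leq Cu^2 .
\]
Indeed, where $h\leq\tau/4$ these are the previous estimates, and elsewhere $u\geq\tau/4$ while $u$ is bounded in $C^2$.

The gradient bound shows that $h\geq u(z)/C$ on $D_\sigma(z)$. So, on the side of $\nu$, the layer of thickness $u(z)/C$ over this disc contains no point of $\Sigma$. It follows that, for a small constant $c>0$ and $0<t<c\,u(z)$, the unique point of $\Sigma$ nearest to $\exp_x(t\nu)$ is $x$. The map $(z,t)\mapsto\exp_x(t\nu)$ is therefore injective on $\{0<t<c\,u(z)\}$, and its Jacobian is at least $1/2$ if $c$ is small. Its image has bounded volume, so the integral of $u$ over $\operatorname{supp}\phi$ is bounded. By \eqref{eq:ground},
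\[
2Q_\Sigma(\phi)\geq-C\int_{\tilde\Sigma}\phi^2u\geq -C\sup\phi^2. \qedhere
\]
\end{proof}

The second lemma is the only place where the number four matters.

\begin{lem}\label{lem:bubble}
A connected, properly embedded minimal surface $\Sigma\subset\R^3$ of index at most four satisfies $\A(\Sigma)\leq8\pi\ind(\Sigma)$.
\end{lem}

\begin{proof}
We recall the classical theory. Since its index is finite, $\Sigma$ has finite total curvature \cite{FC85}. It is thus conformal to a closed Riemann surface $\overline\Sigma$ of genus $\gamma$ with $b$ punctures, and the Gauss map extends to a holomorphic map $\nu:\overline\Sigma\to S^2$ \cite{Oss64}. If $d$ is the degree of $\nu$, then $\A(\Sigma)=8\pi d$, and $d=\gamma+b-1$ because $\Sigma$ is embedded \cite{JM83}. The number $I:=\ind(\Sigma)$ equals the index of $Q(\phi)=\int_{\overline\Sigma}|\nabla\phi|^2-|\nabla\nu|^2\phi^2$, computed in any smooth conformal metric on $\overline\Sigma$ \cite{FC85}. If $b\leq2$, then $\Sigma$ is a plane or a catenoid \cite{Sch83b}.

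We must show that $d\leq I$. This is clear for the plane, and for the catenoid $d=1$ and $Q(1)<0$. So let $b\geq3$.

The line bundle $\nu^*TS^2$ has degree $2d$. By Riemann--Roch, its holomorphic sections form a real vector space of dimension at least $2(2d+1-\gamma)$. We view such a section as a map $X=(X_1,X_2,X_3):\overline\Sigma\to\R^3$ orthogonal to $\nu$. Locally $X$ is the derivative at $t=0$ of a family of holomorphic maps $\nu_t$ into $S^2$ with $\nu_0=\nu$. These satisfy $\Delta\nu_t+|\nabla\nu_t|^2\nu_t=0$, so
\begin{equation}\label{eq:X}
\Delta X+|\nabla\nu|^2X=-2\langle\nabla\nu,\nabla X\rangle\,\nu .
\end{equation}
Multiplying by $X$ and integrating, we find $Q(X_1)+Q(X_2)+Q(X_3)=0$.

Now require each component of $X$ to be $L^2$-orthogonal to the negative eigenfunctions of $Q$. This amounts to $3I$ linear conditions. The three terms above are then non-negative, so they vanish and the components lie in the kernel of $Q$. By \eqref{eq:X}, $\langle\nabla\nu,\nabla X\rangle=0$. Near a regular point of $\nu$ we have $X=Z\circ\nu$ for a conformal vector field $Z$ on an open subset of $S^2$, and $\langle\nabla\nu,\nabla X\rangle=\frac12|\nabla\nu|^2\operatorname{div}Z$. Hence $Z$ is a Killing field. Thus $X=e\times\nu$ for some $e\in\R^3$, first locally and then everywhere by analytic continuation. These sections form a space of dimension three, so
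\begin{equation}\label{eq:CM}
3I\geq2(2d+1-\gamma)-3=2d+2b-3 .
\end{equation}
If $d\geq I+1$, then \eqref{eq:CM} and $b\geq3$ give $I\geq5$, contrary to our assumption.
\end{proof}

\section{The local curvature estimate}\label{sec:local}

Theorem \ref{thm:local} will be applied in the following form, both in its own proof and in the next section. Let $\Sigma_k$, $\iota$ and $\Y$ be as in Section \ref{sec:ancill}, and suppose that the theorem is known for $i=\iota(y)$, for each $y\in\Y$. Apply it to a small ball about each of these points. We find that for every $\eta>0$ there is an open neighbourhood $W$ of $\Y$ such that
\begin{equation}\label{eq:nearY}
\A(\Sigma_k\cap W)\leq8\pi\sum_{y\in\Y}\iota(y)+\eta\,a_k\qquad\text{for large }k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The statement remains true if $\theta$ is decreased, so we may treat one value of $i$ at a time. Assume that it holds for all smaller values but fails for $i$ and some $\eps>0$. Then there are $t_k\to0$, surfaces $M_k\in\M$ and balls $B_k:=B_{r_k}(p_k)$ with $r_k\leq t_k^2$, such that $\ind(M_k\cap B_k)=i$ and
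\begin{equation}\label{eq:contra}
\A\big(M_k\cap B_{t_k^2r_k}(p_k)\big)>8\pi i+\eps a_k .
\end{equation}
Let $\phi_k$ be one minus the logarithmic cutoff between $B_{t_k^2r_k}(p_k)$ and $B_k$. By \eqref{eq:mono} and \eqref{eq:log},
\[
\int_{M_k}|\nabla\phi_k|^2+\h(M_k\cap B_k)=o(a_k).
\]
If $i=0$, the stability inequality for $\phi_k$ already contradicts \eqref{eq:contra}. So let $i\geq1$. From now on $k$ is large.

\medskip
\noindent\framebox{Step 1: The scale.}\
Call a ball \textsl{full} if it lies in $B_k$ and $M_k$ has index $i$ in it. The ball $B_{t_kr_k}(p_k)$ is full, since otherwise the inductive hypothesis applied to it would contradict \eqref{eq:contra}. As $M_k$ is smooth, the radii of full balls have a positive infimum. Choose a full ball $B_{s_k}(q_k)$ whose radius is at most $t_kr_k$ and less than twice this infimum. Then:
\begin{enumerate}
\item[(a)] $M_k$ is stable in $B_k\setminus\overline{B_{s_k}(q_k)}$, for otherwise its index in $B_k$ would exceed $i$;
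\item[(b)] $M_k$ has index less than $i$ in every ball of radius at most $s_k/2$ contained in $B_k$.
\end{enumerate}
By (a), the ball $B_{s_k}(q_k)$ meets $B_{t_kr_k}(p_k)$. Hence, for each fixed $R$, we have $B_{Rs_k}(q_k)\subset B_k$ when $k$ is large.

\medskip
\noindent\framebox{Step 2: The neck.}\
Let $\psi_k$ be the logarithmic cutoff between $B_{s_k}(q_k)$ and $B_{Rs_k}(q_k)$. By (a) we have $Q_{M_k}(\phi_k\psi_k)\geq0$, and so
\[
\A\big(M_k\cap B_{t_k^2r_k}(p_k)\setminus B_{Rs_k}(q_k)\big)\leq\frac{Ca_k}{\log R}+o(a_k).
\]
We fix $R$ so large that this and \eqref{eq:contra} imply
\begin{equation}\label{eq:core}
\A\big(M_k\cap B_{Rs_k}(q_k)\big)>8\pi i+\tfrac12\eps a_k .
\end{equation}

\medskip
\noindent\framebox{Step 3: The blow-up.}\
Let $\Sigma_k$ be the blow-up of $M_k$ at $q_k$ with scale $s_k$. On each bounded open set its index is eventually at most $i$, so $\iota$ and $\Y$ are defined along a subsequence. By (b), $\iota(y)<i$ for every $y\in\R^3$. The inductive hypothesis thus gives \eqref{eq:nearY}, which we use with $\eta=\eps/6$. Set $i':=\sum_y\iota(y)\leq i$ and $\Omega:=\overline{B_R(0)}\setminus W$, a compact subset of $\R^3\setminus\Y$. We claim that, along a further subsequence,
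\begin{equation}\label{eq:offY}
\A(\Sigma_k\cap\Omega)\leq8\pi(i-i')+2\eta\,a_k .
\end{equation}
The sum of \eqref{eq:nearY} and \eqref{eq:offY} contradicts \eqref{eq:core}, so this claim will finish the proof.

Suppose first that $a_k\to\infty$ along a subsequence. Logarithmic cutoffs at the points of $\Y$ and at infinity provide a fixed function $\phi$, compactly supported in $\R^3\setminus\Y$ and equal to $1$ on $\Omega$, with $\int_{\Sigma_k}|\nabla\phi|^2\leq\eta a_k$. The rescaled Ricci curvatures tend to zero, and $\h(\Sigma_k\cap\operatorname{supp}\phi)=O(a_k)$. Lemma \ref{lem:gap} therefore gives
\[
\A(\Sigma_k\cap\Omega)\leq\int_{\Sigma_k}|\nabla\phi|^2-Q_{\Sigma_k}(\phi)+o(a_k)\leq\eta a_k+O(1)+o(a_k),
\]
and \eqref{eq:offY} follows.

Suppose instead that $a_k$ is bounded. By \eqref{eq:nearY} there is a limit surface in $\R^3$, with components $\Sigma^\alpha$ of multiplicities $m_\alpha$. Points have zero capacity in a surface, so the index of $\Sigma^\alpha$ can be computed with functions compactly supported in $\Sigma^\alpha\setminus\Y$. Since $\Sigma^\alpha$ is two-sided and $\Sigma_k$ is embedded, over such a support $\Sigma_k$ consists of $m_\alpha$ disjoint graphs, each converging smoothly. We can transplant the test functions to all of these graphs. Their supports avoid small balls about the points $y\in\Y$, in which $\Sigma_k$ has index $\iota(y)$. Hence
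\[
\sum_\alpha m_\alpha\ind(\Sigma^\alpha)\leq i-i'.
\]
By smooth convergence near $\Omega$ and Lemma \ref{lem:bubble},
\[
\limsup_{k\to\infty}\A(\Sigma_k\cap\Omega)\leq\sum_\alpha m_\alpha\A(\Sigma^\alpha)\leq8\pi(i-i').
\]
As $a_k\geq1/C$, this again implies \eqref{eq:offY}.
\end{proof}

\section{Strong compactness}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Take $\Sigma_k=M_k$ in Section \ref{sec:ancill}, and pass to a subsequence defining $\iota$ and $\Y$. By Theorem \ref{thm:local}, the estimate \eqref{eq:nearY} holds, with $\sum_y\iota(y)\leq j$.

We first bound the area. Let $\rho:=\min R_g>0$ and $\eta>0$. By \eqref{eq:mono} we may shrink $W$ in \eqref{eq:nearY} so that also $\h(M_k\cap W)\leq\eta a_k$. By \eqref{eq:log} there is a fixed function $0\leq\phi\leq1$, vanishing near $\Y$ and equal to $1$ outside $W$, with $\int_{M_k}|\nabla\phi|^2\leq\eta a_k$. Lemma \ref{lem:gap} and \eqref{eq:nearY} give, respectively,
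\[
\int_{M_k}V\phi^2\leq\eta a_k+O(1),\qquad\int_{M_k}V(1-\phi^2)\leq8\pi j+C\eta a_k,
\]
where $C=C(N,g)$. On the other hand, by \eqref{eq:gauss} and the Gauss--Bonnet theorem,
\[
\int_{M_k}V\geq\tfrac12\rho\,a_k-2\pi\chi(M_k)\geq\tfrac12\rho\,a_k-4\pi .
\]
Choosing $\eta$ with $(C+1)\eta<\rho/2$, we conclude that $a_k$ is bounded.

Hence a subsequence has a limit surface $M$. By the lower area bound of Section \ref{sec:ancill}, $M_k\to M$ in the Hausdorff distance. So $M$ is connected, and it has a single multiplicity $m$.

\medskip
\noindent\framebox{Case 1: $m=1$.}\
By Allard's theorem \cite{All72}, minimal surfaces that converge as varifolds to a smooth surface with multiplicity one converge smoothly. The index is lower semicontinuous under smooth convergence, so $\ind(M)\leq j$. This is the desired conclusion.

\medskip
\noindent\framebox{Case 2: $m\geq2$.}\
We use the standard argument (cf.\ \cite{Sha17}) to show that $\chi(M)>0$. Over compact subsets of $\tilde M$ away from $\Y$, the surface $M_k$ consists of $m$ normal graphs, ordered by height. Normalize the difference of the top two to be $1$ at a chosen point in each component of $\tilde M$. By the Harnack inequality it subconverges to a positive solution of $Lu=0$ away from $\Y$. By \eqref{eq:ground}, $Q_M(\phi)\geq0$ whenever $\phi$ vanishes near $\Y$, and logarithmic cutoffs give $Q_M(1)\geq0$. By \eqref{eq:gauss}, $4\pi\chi(M)\geq\int_MR_g>0$. So $M$ is a sphere or a projective plane, and under assumption (2) it is a sphere.

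Now let $\eta\to0$ in \eqref{eq:nearY}. Since $a_k$ is bounded and the convergence is smooth away from $\Y$,
\[
\limsup_{k\to\infty}\A(M_k)\leq m\,\A(M)+8\pi j .
\]
By \eqref{eq:gauss}, every closed minimal surface $S$ satisfies $4\pi\chi(S)=2\int_S\Sec(TS)-\A(S)$, and the integral of $\Sec$ passes to the limit under varifold convergence. Therefore
\[
\liminf_{k\to\infty}\chi(M_k)\geq m\chi(M)-2j .
\]
The right-hand side is at least $2-2j$, and at least $4-2j$ under assumption (2). As $\chi(M_k)$ is an integer, this contradicts the hypothesis. So Case 2 does not occur.
\end{proof}

\begin{rmk}
For surfaces of any finite index, \eqref{eq:CM} shows that Lemma \ref{lem:bubble} holds with $12\pi$ in place of $8\pi$. With the same change, and with $\theta$ depending on $i$, the proof of Theorem \ref{thm:local} works for every $i$. The first part of the proof above then recovers the area bound of \cite[Theorem 1.3]{CKM17} for all values of the index.
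\end{rmk}

\end{document}
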